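\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{resultA}{Theorem \ref{main}}
\newtheorem*{resultB}{Theorem \ref{lower}}
\newtheorem*{resultC}{Theorem \ref{ramified}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
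\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tate}{Tate}

\begin{document}

\title{Modular forms of rank zero and torsion of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraic extension of $\QQ$ whose local degrees above one
prime are bounded. We show that an elliptic curve over $F$ whose
$j$-invariant has degree $D$ has $O((\log D\log\log D)^2)$ rational torsion
points, and that over totally $\ell$-adic fields the order $\log D$ is
attained. If only the residue degrees are bounded, we show that torsion
primes over fields of degree $d$ are $O(d^{1+\eps})$.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

An elliptic curve over a number field $K$, together with a rational point of
order $N$, gives a $K$-point of the modular curve $X_1(N)$. Since the work of
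Mazur \cite{mazur}, such points have been studied by mapping them to
quotients of the Jacobian with finite Mordell--Weil group. The differentials
on the largest known quotient of this kind come from the weight two
eigenforms $f$ with $L(f,1)\neq0$. For prime level $p$, Borisov and Gunnells
\cite{bg} identified the span of these eigenforms with the space of cusp
forms that are quadratic polynomials in weight one Eisenstein series.
Borisov, Gunnells and Popescu \cite{bgp} then used those series to embed
$X_1(p)$ in $\PP^{(p-3)/2}$, and observed that the forms of positive rank
measure the failure of the quadrics to cut out a complete linear system.

The amount of information that this incomplete system retains at the cusps
governs the classical bounds for torsion. Building on Kamienny
\cite{kamienny}, Merel \cite{merel} proved that $\#E(K)_\tors$ is bounded in
terms of $d=[K:\QQ]$ (see \cite{yap} for a recent new proof). Oesterl\'e's
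bound $(3^{d/2}+1)^2$ for torsion primes \cite{dkss} and Parent's bound for
prime powers \cite{parent} are exponential in $d$. The truth is expected to
be close to linear. This is known for integral $j$-invariants \cite{hs}, and
for torsion primes it follows from conjectures on the scarcity of forms of
unexpectedly high rank \cite{ds}. If the residue fields of $K$ above a fixed
prime are bounded, the exponential factor in Parent's argument disappears and
one is left with $O(d^6)$ for each prime power. Fields with bounded local
degrees have also been studied on their own account: the torsion of a curve
\emph{defined over $\QQ$} has been classified over the compositum of all
quadratic fields \cite{ll}, \cite{fujita} and of all cubic fields \cite{dlns}.

Here we show that over such fields torsion is exponentially smaller than any
polynomial bound would suggest. Say that an algebraic extension $F/\QQ$,
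possibly infinite, has \emph{local degree at most $n$ at $\ell$} if
$[\QQ_\ell(\iota F):\QQ_\ell]\le n$ for every embedding
$\iota\colon F\to\Qlbar$. Examples are the field of all totally $\ell$-adic
numbers, the compositum of all number fields of a given degree, and finite
extensions of these.

\begin{resultA}
Let $F$ have local degree at most $n$ at a prime $\ell$. Let $E$ be an
elliptic curve over $F$, and put $D=\max(16,[\QQ(j(E)):\QQ])$. Then
$$\#E(F)_\tors\le C(\ell,n)\,(\log D\,\log\log D)^2 .$$
\end{resultA}

For instance, every elliptic curve over $\QQ(\sqrt{a_1},\dots,\sqrt{a_s})$,
$s\geq2$, has $O((s\log s)^2)$ rational torsion points, with an absolute
constant. The theorem is sharp up to the power of the logarithm.

\begin{resultB}
Let $\ell$ and $p\ge17$ be distinct primes. There is an elliptic curve $E$
over a totally $\ell$-adic number field that has a rational point of order
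$p$ and satisfies $[\QQ(j(E)):\QQ]\le\ell^{2p}$.
\end{resultB}

When arbitrary ramification is allowed, as in the fields $\QQ(2^{1/d})$, we
lower the exponent $6$ to the exponent conjectured for all number fields.

\begin{resultC}
Let $K$ be a number field of degree $d$, and suppose that its residue fields
above some rational prime have at most $Q$ elements. If an elliptic curve over
$K$ has a rational point of prime order $p$, then for every $\eps>0$
$$p\le\max\bigl((1+\sqrt Q)^2,\ C(\eps)\,d^{1+\eps}\bigr).$$
\end{resultC}

We do not obtain such a bound for arbitrary number fields, and we do not
prove the bound $O(p)$ for the number of forms of positive rank that is
contemplated in the last remark of \cite{bgp}.

There are two new ingredients. The first, in Section \ref{jets}, is that forms
of rank zero separate very long jets at the cusps in every characteristic.
On $X_0(N)$ this amounts to the independence modulo every prime of about
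$\sqrt N$ Hecke translates of the winding element. Parent \cite{parent}
obtained $N^{1/6}$ for prime powers, and VanderKam \cite{vdk} obtained
$N^{1/2-\eps}$ in characteristic zero. We work, as Parent does, on the graph
attached to Manin's presentation, but we use its expansion and its local tree
structure. The second ingredient, in Section \ref{sums}, replaces the formal
immersion criterion, which needs as many Fourier coefficients as there are
conjugates. We construct instead an abelian integral that is $\ell$-adically
close to a multiple of the characteristic function of a sphere around the
cusp. It forces the number of conjugates on that sphere to be divisible by a
high power of $\ell$. The closest precedent known to us is Triantafillou's
observation \cite{tri} that a totally $3$-adic solution of the unit equation
has degree divisible by $3$. The three theorems are deduced in Section
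\ref{torsion}.

\section{Separating jets by modular forms of rank zero}\label{jets}

Let $\Gamma$ be either $\Gamma_0(N)$ with $N\ge2$, or $\Gamma_1(p)$ with
$p\ge5$ prime. Let $X$ be its modular curve and $J$ the Jacobian of $X$. The
group $G$ of diamond operators is trivial in the first case and is
$\FF_p^*/\pm1$ in the second, where $\dia c$ is induced by a matrix in
$\Gamma_0(p)$ with lower right entry $c$.

Put $H=H_1(X(\CC),\mathrm{cusps};\ZZ)$ and $\ee=\{\infty,0\}\in H$. The Hecke
operators act on $H$ by
\begin{equation}\label{hecke}
T_n\{\infty,x\}=\sum_{at=n}\ \sum_{b\bmod t}\dia a\Bigl\{\infty,\frac{ax+b}t\Bigr\},
\end{equation}
where $a$ is restricted to be prime to the level. This action is dual to the
usual one on $S_2(\Gamma)$. Let $\TT$ be the ring of endomorphisms of
$S_2(\Gamma)$ generated by the $T_n$ and $G$. It acts on $H_1(X(\CC),\ZZ)$ and
on $J$. Let $I\subset\TT$ be the annihilator of the linear form
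$f\mapsto\int_\infty^0f(z)\,dz$.

\begin{definition}
A form $f\in S_2(\Gamma)$ has \emph{rank zero} if $If=0$. It is
\emph{integral} if all Fourier coefficients $a_n(\dia cf)$ at $\infty$ are
integers, for all $c\in G$.
\end{definition}

In prime level the forms of rank zero are the linear combinations of newforms
with $L(f,1)\ne0$. By \cite{bg}, for $\Gamma_1(p)$ they are exactly the cusp
forms given by quadrics on $\PP^{(p-3)/2}$. The aim of this section is the
following result.

\begin{theorem}\label{separation}
\emph{(a)} There is an absolute constant $c_0>0$ with the following property.
Let $r$ be the least prime not dividing $N$, and let $m\le c_0\sqrt N/r$. Then
any $m$ integers occur as $a_1(f),\dots,a_m(f)$ for some integral form
$f\in S_2(\Gamma_0(N))$ of rank zero.

\emph{(b)} Let $\eps>0$ and $p\ge p_0(\eps)$, and let $m_c\ge0$, $c\in G$, be
integers with $\sum m_c\le p^{1-\eps}$. Then any family of integers occurs as
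$a_n(\dia cf)$, $1\le n\le m_c$, for some integral form
$f\in S_2(\Gamma_1(p))$ of rank zero.
\end{theorem}

We recall Manin's presentation of $H$ \cite{manin}. Let $\cP$ be
$\PP^1(\ZZ/N\ZZ)$ in the first case and $(\FF_p^2\setminus0)/\pm1$ in the
second. For $g\in\SL_2(\ZZ)$ the symbol $\{g0,g\infty\}$ depends only on the
class in $\cP$ of the bottom row $(u,v)$ of $g$. We denote it by $[u,v]$, so
that $\dia c[u,v]=[cu,cv]$. Put
$$(u,v)\sigma=(v,-u),\qquad (u,v)\tau=(v,-u-v).$$
The map $\ZZ[\cP]\to H$ is onto. Its kernel is generated by the elements
$x+x\sigma$ and $x+x\tau+x\tau^2$, and by the $x$ fixed by $\sigma$ or by $\tau$.

Suppose that $0<a<n$ and $\gcd(a,n)=1$. Write $ak-bn=1$ with $0<k<n$. Then
\begin{equation}\label{parent}
\{\infty,a/n\}=\{\infty,b/k\}+[n,k],\qquad \{\infty,0\}=[1,0].
\end{equation}

Now let $\ell$ be any prime, and consider a nontrivial relation
\begin{equation}\label{relation}
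\sum_{c\in G}\sum_x\lambda_{c,x}\dia c\{\infty,x\}=0
\quad\text{in }H\otimes\FF_\ell ,
\end{equation}
where $x$ runs over the fractions in $[0,1)$ of denominator at most $m_c$. We
shrink the $m_c$ and apply a diamond operator so that $m=m_1$ is the largest of
them and $\lambda_{1,x}\ne0$ for some $x$ of denominator $m$. Then $m\ge2$.
Indeed the cusps $\dia c\infty$ and $\dia c0$ are all distinct, so the
boundaries of the $\dia c\ee$ are independent.

Write $\|\cdot\|$ for the maximum norm on $\ZZ^2$. Let $\cB\subset\cP$ be the
set of classes $cw$ with $c\in G$, $w\in\ZZ^2$ primitive and $\|w\|\le m_c$. It
is stable under $\sigma$. Call a primitive vector $w'$ \emph{exceptional} if
its class has such a representation with $w\ne\pm w'$.

\begin{lemma}\label{potential}
There is a $\tau$-invariant function $\beta\colon\cP\to\FF_\ell$ with the
following properties.
\begin{enumerate}
\item If $(u,v)\notin\cB$, then
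$\beta(u,v)=\beta(v,-u)=\beta(u,v-u)=\beta(u-v,v)$.
\item Let $0<a,k<m$ and $ak\equiv1\pmod m$. If neither $(m,k)$ nor $(m-k,m)$ is
exceptional, then $\beta(m,k)-\beta(m-k,m)=\lambda_{1,a/m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{parent}, the left side of \eqref{relation} is the image of a function
$\phi\colon\cP\to\FF_\ell$ supported on the classes $c(n,k)$ with
$0\le k<n\le m_c$ coprime. By Manin's theorem $\phi=\alpha+\beta$, where
$\alpha$ is $\sigma$-invariant and $\beta$ is $\tau$-invariant. Hence
$$\phi(x)-\phi(x\sigma)=\beta(x)-\beta(x\sigma).$$
The $\tau$-orbit of $(u,v)\sigma$ consists of $(v,-u)$, $(u,v-u)$ and
$(u-v,v)$. This gives (1).

In (2), the hypothesis shows that $\phi(m,k)=\lambda_{1,a/m}$ and that $\phi$
vanishes at $(m-k,m)$, $(m,k)\sigma$ and $(m-k,m)\sigma$. The last two classes
both lie in the $\tau$-orbit of $(m-k,k)$, and (2) follows by subtraction.
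\end{proof}

We use Selberg's theorem \cite{selberg} in the following form (see
\cite{lubotzky}, Sections 4.3 and 4.4). There is an absolute constant
$\kappa>0$ such that, for every $N$ and every $S\subset\SL_2(\ZZ/N\ZZ)$
containing at most half of the group,
\begin{equation}\label{expansion}
|S\sigma\setminus S|+|S\tau\setminus S|\ge\kappa|S|.
\end{equation}
Taking inverse images, we get the same inequality for subsets of
$\PP^1(\ZZ/N\ZZ)$.

\begin{proposition}\label{indep0}
There is an absolute constant $c_0>0$ such that, for $\Gamma=\Gamma_0(N)$ and
every prime $\ell$, the symbols $\{\infty,x\}$ with $x\in[0,1)$ of denominator
at most $c_0\sqrt N$ are linearly independent in $H\otimes\FF_\ell$.
\end{proposition}

\begin{proof}
Put $R=\sqrt N/2$. Distinct primitive vectors of norm at most $R$, taken up to
sign, have distinct classes in $\cP$, since their determinant is nonzero and
smaller than $N$. Take $c_0$ so small that $m\le c_0\sqrt N$ implies
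$R/m>2+1/\kappa$, and suppose that we have a relation \eqref{relation}.

Let $\cI\subset\cB$ be the set of classes of primitive $(u,v)$ with
$|u|,|v|,|u+v|\le m$. It is stable under $\tau$. The set
$\cL=\cB\setminus\cI$ is represented by the coprime pairs with
$1\le u,v\le m<u+v$. We claim that $\beta$ is constant on $\cL$.

For $b\in\FF_\ell$ put $S_b=\{x\in\cP\setminus\cI:\beta(x)=b\}$. This set is
stable under $\tau$. If $x\in S_b\setminus\cL$, then neither $x$ nor $x\sigma$
lies in $\cB$, so $x\sigma\in S_b$ by Lemma \ref{potential}. Thus
$$|S_b\sigma\setminus S_b|\le|S_b\cap\cL|.$$
On the other hand, let $(u,v)\in S_b\cap\cL$. For $1\le j\le R/m-1$ the vector
$(u,v+ju)$ has norm in $(m,R]$, so its class is not in $\cB$. By Lemma
\ref{potential} and induction it lies in $S_b$. This vector determines $u$, $v$
and $j$, because $m-u<v\le m$. Therefore
$$|S_b|\ge(R/m-2)\,|S_b\cap\cL|.$$
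By \eqref{expansion}, every $S_b$ that meets $\cL$ contains more than half of
$\cP$. At most one $b$ can have this property, which proves the claim.

Both vectors in Lemma \ref{potential}(2) lie in $\cL$, and neither is
exceptional. So all $\lambda_{1,a/m}$ vanish, a contradiction.
\end{proof}

On $X_1(p)$ we want to allow denominators much larger than $\sqrt p$, and
exceptional vectors can no longer be avoided. Put
$\ee_n=\sum\{\infty,a/n\}$, the sum being over $a\in(\ZZ/n\ZZ)^*$.

\begin{proposition}\label{indep1}
Let $\Gamma=\Gamma_1(p)$ with $p\ge p_0(\eps)$, and let
$\delta=\sum m_c\le p^{1-\eps}$. For every prime $\ell$ the elements
$\dia c\ee_n$, $1\le n\le m_c$, are linearly independent in $H\otimes\FF_\ell$.
\end{proposition}

\begin{proof}
A dependence gives a relation \eqref{relation} in which all the coefficients
$\lambda_{1,a/m}$, $\gcd(a,m)=1$, are equal and nonzero. We first locate the
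support of $\beta$, and then show that it is too small.

\emph{Step 1.} Let $\Sigma\subset\FF_p$ be the set of all $ck$ with
$|k|\le m_c$. It has at most $2\delta+1$ elements. If $u\notin\Sigma$, then
$(u,v)\notin\cB$ for all $v$, so $\beta(u,v)=\beta(u,v-u)$ does not depend on
$v$. Since $\beta(u,v)=\beta(v,-u)$, this value is the same for all
$u\notin\Sigma$. After subtracting a constant from $\beta$ we may assume that it
is zero. By $\tau$-invariance,
\begin{equation}\label{support}
\beta(u,v)\ne0\quad\Longrightarrow\quad u+v\in\Sigma .
\end{equation}

\emph{Step 2.} For $Y\ge1$, at most $12Y\delta/p$ integers occur as coordinates
of exceptional vectors of norm at most $Y$. To see this, let
$(x_1,x_2)\equiv c(k_1,k_2)\pmod p$ be an exceptional representation. The two
vectors are not proportional over $\QQ$. Hence $(x_1,k_1)$ and $(x_2,k_2)$ are
independent points of the lattice $\{(x,k):x\equiv ck\}$, of covolume $p$, in
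the box $[-Y,Y]\times[-m_c,m_c]$. The area $A=4Ym_c$ of this box is then at
least $2p$. By Pick's theorem the box contains at most $2A/p+2\le3A/p$ lattice
points. Now sum over $c$.

In particular, if $Z$ is the set of norms of exceptional vectors, then
\begin{equation}\label{sparse}
\sum_{z\in Z,\ z\le p}\frac1z\ll\frac{\delta\log p}p .
\end{equation}

\emph{Step 3.} Put $\eta=p^{-\eps/3}$. Among the $k\in(0,m)$ prime to $m$,
discard those outside $[\eta m,(1-\eta)m]$ and those for which $(m,k)$ or
$(m-k,m)$ is exceptional. We discard at most $2\eta m+24m\delta/p$ values. Since
$\varphi(m)\gg m/\log p$, at least $\varphi(m)/2$ remain. For each of these,
Lemma \ref{potential}(2) shows that $\beta$ is nonzero at $(m,k)$ or at
$(m-k,m)$. We obtain a set $\cA$ of at least $\varphi(m)/2$ primitive vectors at
which $\beta\ne0$, each with one coordinate equal to $m$ and the other in
$[\eta m,m)$.

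The positive primitive vectors form a binary tree, in which the children of
$(x,y)$ are $(x,x+y)$ and $(x+y,y)$. Give $(x,y)$ the weight $1/xy$; this is the
sum of the weights of its children. The elements of $\cA$ have the same norm,
so the subtrees below them are disjoint. Descend from $\cA$ along all branches,
stopping at $(x,y)$ as soon as $z=x+y$ lies in $Z$ or exceeds $p/4$.

If we do not stop at $(x,y)$, its children have norm $z>m$ and are not
exceptional, so they are not in $\cB$. By Lemma \ref{potential}(1), $\beta$ has
the same value on them as on $(x,y)$. Hence $\beta\ne0$ at every stopping
point. By \eqref{support}, each stopping point satisfies
\begin{equation}\label{stop}
z\in Z,\ z\le p/4,\qquad\text{or}\qquad p/4<z\le p/2,\ z\bmod p\in\Sigma .
\end{equation}
The total weight of the stopping points equals that of $\cA$, which is at least
\begin{equation}\label{mass}
\frac{\varphi(m)}{2m^2}\gg\frac1{m\log p}.
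\end{equation}

\emph{Step 4.} Fix $z$ with $m<z\le p/2$, and let $W(z)$ be the total weight of
the vectors with $x+y=z$ in the subtrees rooted in $\cA$. Such a vector has the
form $x=im+jk$, $y=i'm+j'k$, where $k\ge\eta m$ and $i,j,i',j'$ are nonnegative
integers with $ij'-i'j=\pm1$. Thus $(j+j')x-jz=\pm m$. So $x$ divides one of the
nonzero integers $jz\pm m$, where $0\le j\le\min(x,x/\eta m)$.

Let $\Delta=p^{o(1)}$ be the largest number of divisors of an integer up to
$p^2$. We have $x\ge\eta m$, and for $s\ge\eta m$ there are
$O(\Delta s/\eta m)$ possible values of $x$ in $[s,2s)$. If $x\le y$, each of
these contributes at most $2/sz$. The case $y\le x$ is symmetric. Summing over
dyadic ranges gives
$$W(z)\ll\frac{\Delta\log p}{\eta mz}.$$
By \eqref{sparse} and \eqref{stop}, the stopping points have total weight
$$\ll\frac{\Delta\,\delta\log^2p}{\eta mp}\le\frac{p^{-2\eps/3+o(1)}}m .$$
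For large $p$ this contradicts \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{separation}]
We first replace $\ee$ by a closed cycle $\ee'$. In case (a) put
$$\ee'=(T_r-r-1)\ee=\sum_{b=1}^{r-1}\bigl(\{\infty,b/r\}-\{\infty,0\}\bigr).$$
It is closed because each cusp $b/r$ is equivalent to $0$. By \eqref{hecke},
$T_n\ee'$ is a combination of symbols $\{\infty,x\}$ of denominator at most
$rn$, in which $\{\infty,1/rn\}$ has coefficient $1$. By Proposition
\ref{indep0} the $T_n\ee'$, $n\le m$, are independent modulo every prime.

In case (b), $T_2$ preserves the two $G$-orbits of cusps. Hence
$T_2(\infty)=\alpha_1(\infty)$ and $T_2(0)=\alpha_2(0)$, where each $\alpha_i$ is
a sum of three elements of $G$. The cycle
$\ee'=(T_2-\alpha_1)(T_2-\alpha_2)\ee$ is closed. Apply \eqref{hecke} and the
rule $T_2T_n=T_{2n}+2\dia2T_{n/2}$, in which $T_{n/2}=0$ for odd $n$. For $4n<p$
we find that $T_n\ee'-\ee_{4n}$ is an integral combination of elements
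$\dia{ab}\ee_j$ with $j<4n$ and $aj\le4n$. Here $a$ is a positive integer and
$b$ lies in a subset of $G$ of bounded size, independent of $n$. A dependence
modulo $\ell$ among the $\dia cT_n\ee'$, $n\le m_c$, therefore gives a
dependence among the $\dia c\ee_j$, $j\le m'_c$, with
$\sum m'_c\ll p^{1-\eps}\log p$. It is nontrivial, as one sees from the largest
$n$ that occurs. Proposition \ref{indep1}, applied with $\eps/2$, excludes this.

In both cases the elements $\dia cT_n\ee'$ in question are thus part of a basis
of $H_1(X(\CC),\ZZ)$. Choose a homomorphism
$\lambda\colon H_1(X(\CC),\ZZ)\to\ZZ$ with the prescribed values on them. The
pairing $(t,f)\mapsto a_1(tf)$ identifies $S_2(\Gamma)$ with
$\operatorname{Hom}(\TT,\CC)$ (see \cite{di}, Section 12.4). So there is a form
$f$ with $a_1(tf)=\lambda(t\ee')$ for all $t\in\TT$. It satisfies
$a_n(\dia cf)=\lambda(\dia cT_n\ee')\in\ZZ$. If $t\in I$, every cusp form
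integrates to zero over the closed cycle $t\ee'$. Hence $t\ee'=0$ and $tf=0$.
\end{proof}

\section{Abelian integrals and power sums}\label{sums}

We give $X$ the model over $\QQ$ that classifies elliptic curves with a cyclic
subgroup of order $N$, respectively with an embedding of $\mu_p$. In this model
the cusp $\infty$ and the actions of $G$ and $\TT$ are rational. Fix a prime
$\ell$, different from $p$ if $\Gamma=\Gamma_1(p)$, and let $v$ be the valuation
on $\Qlbar$ with $v(\ell)=1$. For $q\in\Qlbar^*$ with $v(q)>0$, let
$\Tate(q)\in X(\Qlbar)$ be the point given by the curve $\Qlbar^*/q^\ZZ$ with its
canonical $\mu_N$, respectively $\mu_p$.

The next proposition is the analytic form of the starting point of
\cite{kamienny}, \cite{merel} and \cite{parent}.

\begin{proposition}\label{vanishing}
Let $K$ be a number field and $x\in X(K)$. Suppose that
$\iota x=\dia{c_\iota}\Tate(q_\iota)$ for every embedding
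$\iota\colon K\to\Qlbar$. Then every integral form $f$ of rank zero satisfies
$$\sum_\iota\sum_{n\ge1}\frac{a_n(\dia{c_\iota}f)}n\,q_\iota^n=0 .$$
\end{proposition}

\begin{proof}
Put $A=J/IJ$. Suppose that a newform $h$ has $L(h,1)=0$. Then so do its Galois
conjugates \cite{shimura}, and the old forms they generate also have zero
integral over $\ee$. So a multiple of the corresponding idempotent of
$\TT\otimes\QQ$ lies in $I$. Hence $A$ is isogenous to a product of abelian
varieties attached to newforms with $L(h,1)\neq0$. Such a variety has finitely
many rational points, by Kolyvagin and Logachev \cite{kl} for trivial character
and by Kato \cite{kato}, Corollary 14.3, in general. Thus $A(\QQ)$ is finite.

Let $\pi\colon X\to A$ send $y$ to the class of $y-\infty$. Since $If=0$, we
have $f\,dq/q=\pi^*\omega$ for an invariant differential $\omega$ on $A$. Its
$\ell$-adic logarithm is a homomorphism
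$\log_\omega\colon A(\Qlbar)\to\Qlbar$. It vanishes on the rational point
$\sum\pi(\iota x)$. By the Manin--Drinfeld theorem it also vanishes on the images
of the cusps.

The section $\infty$ lies in the smooth locus of the standard model of $X$ over
$\ZZ_\ell$, even if $\ell\mid N$, and $q$ is a formal parameter along it
\cite{km}. By the N\'eron mapping property, the map
$q\mapsto\pi(\dia c\Tate(q))-\pi(\dia c\infty)$ is given by integral power
series with values in the formal group of the N\'eron model of $A$. The
logarithm of this group converges on the open unit polydisc. The composite with
$\log_\omega$ is therefore a power series converging for $v(q)>0$, with no
constant term and with differential $(\dia cf)\,dq/q$. Sum over $\iota$.
\end{proof}

Combined with Theorem \ref{separation}, this shows that many power sums of the
$q_\iota$ are much smaller than their largest terms. When the local degrees are
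bounded, such cancellation requires exponentially many terms.

\begin{lemma}\label{divisibility}
Let $q_1,\dots,q_d\in\Qlbar^*$ have positive valuation. Assume that each lies in
an extension of $\QQ_\ell$ with ramification index at most $\rho$ and with at
most $Q$ elements in its residue field. Let $m\ge64\rho^2$ be an integer, and
suppose that for each $n\le m$ there are integers $a_j$, depending on $n$, with
$$\sum_{i=1}^d\Bigl(\frac{q_i^n}n+\sum_{j>m}a_j\frac{q_i^j}j\Bigr)=0 .$$
Let $d_0$ be the number of $i$ for which $v(q_i)$ is minimal. Then
$$v(d_0)\ge\frac1\rho\Bigl\lfloor\frac m{6\rho Q}\Bigr\rfloor .$$
\end{lemma}

\begin{proof}
Put $k=\lfloor m/6\rho Q\rfloor$; we may assume that $k\ge1$. Write the minimal
valuation as $\mu=b/a$ in lowest terms, so that $a\le\rho$ and $\mu\ge1/\rho$.
Put $u_i=q_i^a/\ell^b$. Exactly $d_0$ of the $u_i$ are units, and the others have
valuation at least $1/\rho$. For $1\le s\le m/2a$, the hypothesis with $n=as$
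gives
\begin{equation}\label{powersum}
v\Bigl(\sum_iu_i^s\Bigr)\ge\min_{j>m}\bigl(j\mu-v(j)\bigr)-\frac{m\mu}2
\ge\min_{j>m}\Bigl(\frac j{2\rho}-\log_2j\Bigr)\ge\frac m{4\rho}\ge\frac k\rho .
\end{equation}
Here we used that $\log_2j\le2\sqrt j\le j/4\rho$ for $j\ge64\rho^2$.

Consider the polynomial
$$P(u)=\prod_{t\ge1,\ \ell^t\le Q}\bigl(1-u^{\ell^t-1}\bigr).$$
It has degree at most $2Q$, and $v(P(u_i))\ge1/\rho$ whenever $u_i$ is a unit.
Since $P(0)=1$, there is a polynomial $B\in\ZZ[u]$ of degree less than $k$ such
that $\chi=1-P^kB$ is divisible by $u^k$. Modulo elements of valuation at least
$k/\rho$, the value $\chi(u_i)$ is $1$ if $u_i$ is a unit and $0$ otherwise. Hence
$$v\Bigl(d_0-\sum_i\chi(u_i)\Bigr)\ge k/\rho .$$
But $\chi$ has integer coefficients, no constant term, and degree at most
$3Qk\le m/2a$. So \eqref{powersum} shows that $\sum\chi(u_i)$ also has valuation
at least $k/\rho$.
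\end{proof}

\begin{theorem}\label{exponential}
Let $K$ be a number field of degree $d$. Assume that its primes above $\ell$
have ramification index at most $\rho$ and norm at most $Q$. Let
$x\in X_0(N)(K)$ be such that $\iota x$ has the form $\Tate(q_\iota)$ for every
$\iota\colon K\to\Qlbar$. If $r$ is the least prime not dividing $N$, then
$$\sqrt N\ll r\rho^2Q\,(1+\log_\ell d),$$
with an absolute implied constant.
\end{theorem}

\begin{proof}
The Tate parameter is an integral power series in $1/j$, so
$q_\iota\in\QQ_\ell(\iota K)$. Let $m=\lfloor c_0\sqrt N/r\rfloor$. We may assume
that $m\ge64\rho^2$. For each $n\le m$, Theorem \ref{separation}(a) supplies an
integral form $q^n+O(q^{m+1})$ of rank zero. By Proposition \ref{vanishing} the
$q_\iota$ satisfy the hypothesis of Lemma \ref{divisibility}. Since
$1\le d_0\le d$, we get $\lfloor m/6\rho Q\rfloor\le\rho\log_\ell d$.
\end{proof}

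\section{The torsion subgroup}\label{torsion}

We begin with the principal result.

\begin{theorem}\label{main}
Let $F$ have local degree at most $n$ at a prime $\ell$. Let $E$ be an elliptic
curve over $F$, and put $D=\max(16,[\QQ(j(E)):\QQ])$. Then
$$\#E(F)_\tors\le C(\ell,n)\,(\log D\,\log\log D)^2 .$$
\end{theorem}

\begin{proof}
Implied constants depend only on $\ell$ and $n$. Let $L$ be the compositum of
all extensions of $\QQ_\ell$ of degree at most $2n$. It is finite over
$\QQ_\ell$; let $w$ be the number of its roots of unity.

Suppose first that $\iota j(E)$ is integral for some $\iota\colon F\to\Qlbar$.
Then $\iota E$ acquires good reduction over an extension of $L$ of degree at most
$96$. Its torsion over that field is $O(1)$, by the Hasse bound and the bound for
torsion in a formal group (\cite{silverman}, IV.6.1).

So assume that no $\iota j(E)$ is integral. Each $\iota E$ is then isomorphic over
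$L$ to a Tate curve, and we regard the group $\mu_\infty$ of all roots of unity
as a subgroup of it. Let $C\subset E(F)$ be cyclic of order $M$. Let $C_0$ be its
subgroup of order $\gcd(M,w)$, and put $N=[C:C_0]$, so that $M\le wN$. We will
bound $N$, and may assume that $N\ge2$.

The points of $\iota C\cap\mu_\infty$ are rational over $L$, so they lie in
$\iota C_0$. An isogeny of Tate curves maps $\mu_\infty$ onto $\mu_\infty$.
Therefore, at every $\iota$, the subgroup $C'=C/C_0$ of $E'=E/C_0$ meets
$\mu_\infty$ trivially, and $E'[N]=C'\oplus\mu_N$. It follows that the point
$$x=\bigl(E'/C',\ E'[N]/C'\bigr)\in X_0(N)(F)$$
has the form $\Tate(q_\iota)$ at every $\iota$.

The point $x$ is the image of $(E,C)\in X_0(M)$ under a morphism defined over
$\QQ$. So $K=\QQ(x)\subset F$ has degree at most $DM^2$. Apply Theorem
\ref{exponential} with $\rho=n$ and $Q=\ell^n$. Since $r\ll\log N$, we obtain
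$$\sqrt N\ll(\log N)(\log D+\log N).$$
Hence $M\ll N\ll(\log D\log\log D)^2$.

Finally, every finite subgroup of $E(F)$ has the form
$\ZZ/M'\ZZ\times\ZZ/M\ZZ$ with $M'\mid M$, and $M'\le w$ by the Weil pairing.
\end{proof}

Totally $\ell$-adic points on $X_1(p)$ exist by a general theorem of
Moret-Bailly \cite{mb}. We make the usual construction quantitative.

\begin{theorem}\label{lower}
Let $\ell$ and $p\ge17$ be distinct primes. There is an elliptic curve $E$ over
a totally $\ell$-adic number field that has a rational point of order $p$ and
satisfies $[\QQ(j(E)):\QQ]\le\ell^{2p}$.
\end{theorem}

\begin{proof}
The curve $X=X_0(p)$ is smooth over $\ZZ_\ell$, and its genus $g$ satisfies
$1\le g\le(p+1)/12$. Expand a $\ZZ_\ell$-basis of its regular differentials at
$\infty$ as $\psi(q)\,dq$, with $\psi\in\ZZ_\ell[[q]]^g$. Put
$\Psi(q)=\int_0^q\psi$ and $s=6g$.

We claim that the vectors $\psi(\ell^2t)$, $1\le t\le2g-1$, span a lattice
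containing $\ell^s\ZZ_\ell^g$. Let $h$ be a linear combination of the components
of $\psi$ with coefficients in $\ZZ_\ell$, not all divisible by $\ell$. A nonzero
differential on the special fiber has $2g-2$ zeros, so $h$ has a unit coefficient
in some degree $\nu\le2g-2$. The divided difference
$$\frac1{\ell^{2\nu}\nu!}\sum_{t=0}^\nu(-1)^{\nu-t}\binom\nu t\,
h\bigl(\ell^2(t+1)\bigr)$$
is congruent to this coefficient modulo $\ell$. So some $h(\ell^2t)$ has valuation
at most $3\nu\le s$, and the claim follows.

Among the points $\ell^2t$ choose $y_1,\dots,y_g$ such that the $\psi(y_i)$ form a
basis of this lattice, and let $A$ be the matrix with these columns. The $y_i$ are
nonzero and distinct modulo $\ell^{s+2}$. By Taylor expansion, the map
$$u\longmapsto\ell^{-s-2}A^{-1}\sum_i\bigl(\Psi(y_i+\ell^{s+2}u_i)-\Psi(y_i)\bigr)$$
is given by integral power series that converge on $\ZZ_\ell^g$ and are congruent
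to the identity modulo $\ell$. It is therefore an analytic automorphism of
$\ZZ_\ell^g$.

Put $k=\ell^{2s+2}$. For each $i$ choose $k-1$ points $z_{ij}\in y_i+k\ZZ_\ell$.
Then $\sum_i\Psi(y_i)+\sum_{i,j}\Psi(z_{ij})$ lies in
$k\ZZ_\ell^g\subset\ell^{s+2}A\ZZ_\ell^g$. Hence there are unique
$y_i'\in y_i+\ell^{s+2}\ZZ_\ell$ with
\begin{equation}\label{abel}
\sum_i\Psi(y_i')+\sum_{i,j}\Psi(z_{ij})=0 .
\end{equation}
The $y_i'$ are analytic functions on the polydisc of the $z_{ij}$, symmetric in
$z_{i1},\dots,z_{i,k-1}$. By this symmetry no difference $y_i'-z_{ij}$ vanishes
identically. We may thus arrange that the $d=gk$ numbers $y_i'$, $z_{ij}$ are
distinct.

Let $\mathcal D$ be the sum of the corresponding points $\Tate(q)$. The class of
$\mathcal D-d\infty$ lies in the kernel of reduction modulo $\ell^2$ on
$J(\ZZ_\ell)$, where the logarithm is injective. By \eqref{abel},
$\mathcal D-d\infty$ is the divisor of a function over $\QQ_\ell$. Approximate this
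function by an element of $H^0(X_\QQ,\mathcal O(d\infty))$. A close enough
approximation has $d$ simple zeros in $X(\QQ_\ell)$ near the points of
$\mathcal D$, and so has no others. Let $x$ be one of them. It has degree at most
$d\le p\ell^{p+3}\le\ell^{2p}$, and all its conjugates have the form $\Tate(q)$
with $q\in\QQ_\ell$.

The Fricke involution $w_p$ carries $\Tate(q)$ to the curve $\Qlbar^*/q^{p\ZZ}$
with the subgroup generated by $q$. Every point of this subgroup is rational over
$\QQ_\ell$. So any point above $w_px$ on the fine moduli space of pairs $(E,P)$,
with $P$ of order $p$, is totally $\ell$-adic. Its $j$-invariant lies in $\QQ(x)$.
\end{proof}

For unbounded ramification we use part (b) of Theorem \ref{separation}. The
deduction is Kamienny's argument \cite{kamienny}, written with logarithms.

\begin{theorem}\label{ramified}
Let $K$ be a number field of degree $d$, and suppose that its residue fields above
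some rational prime $\ell$ have at most $Q$ elements. If an elliptic curve $E$ over
$K$ has a rational point $P$ of prime order $p$, then for every $\eps>0$
$$p\le\max\bigl((1+\sqrt Q)^2,\ C(\eps)\,d^{1+\eps}\bigr).$$
\end{theorem}

\begin{proof}
Assume that $p>(1+\sqrt Q)^2$, so that $p\ge7$ and $p\ne\ell$. At each prime above
$\ell$, the point $P$ reduces to a point of order $p$ on the N\'eron model. This
rules out good and additive reduction. Moreover $P$ does not lie in the subgroup
$\mu_p$ of the Tate curve. Otherwise $p$ would divide $Q'^2-1$, where $Q'\le Q$ is
the size of the residue field, whereas $p>Q+1$.

The Weil pairing identifies $E[p]/\dia P$ with $\mu_p$. Hence $E/\dia P$ defines a
point $x\in X(K)$ for $\Gamma=\Gamma_1(p)$, and
$\iota x=\dia{c_\iota}\Tate(q_\iota)$ for every $\iota$. The Galois group of
$\QQ_\ell$ permutes the $\iota$ and preserves the $c_\iota$. So we can write
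$$\prod_{\iota:\ c_\iota=c}(1-q_\iota T)=1+\ell^\nu A_c(T),\qquad
A_c\in T\ZZ_\ell[T],$$
where $\nu\ge1$, not all $A_c$ are divisible by $\ell$, and $\sum\deg A_c=d$.
Define $b_{c,n}\in\ZZ_\ell$ by
$$\sum_nb_{c,n}T^n=\ell^{-\nu}\log(1+\ell^\nu A_c)
=-\ell^{-\nu}\sum_n\ \sum_{\iota:\ c_\iota=c}\frac{q_\iota^n}n\,T^n .$$
Modulo $\ell$ this series is $A_c$, except when $\ell^\nu=2$, in which case it is
$A_c-A_c^2$. Thus $b_{c,n}\equiv0\pmod\ell$ for $n>2\deg A_c$, and some $b_{c,n}$
is a unit. Proposition \ref{vanishing} gives
$$\sum_c\ \sum_{n\le2\deg A_c}b_{c,n}\,a_n(\dia cf)\equiv0\pmod\ell$$
for every integral form $f$ of rank zero. By Theorem \ref{separation}(b) this is
impossible if $p\ge p_0(\eps)$ and $2d\le p^{1-\eps}$. Since $\eps$ is arbitrary,
the theorem follows.
\end{proof}

\begin{remark}
1) The gap between Theorems \ref{main} and \ref{lower} comes from the range of
Theorem \ref{separation}(a). If that statement held for $m\le c_0N$, the same
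proof would give the sharp bound $O(\log D)$.
\par 2) Such an improvement would in particular make a positive proportion of
central values nonzero in a sense that survives reduction modulo $\ell$. Analytic
methods give positive proportions in characteristic zero (see \cite{half}, and
\cite{paul} under the Riemann hypothesis, for the family $\Gamma_1(p)$), but they
do not control the initial Fourier coefficients modulo $\ell$.
\par 3) The hypothesis on residue fields in Theorem \ref{ramified} is used only to
make all conjugates of $x$ reduce to cusps in the orbit of $\infty$. We have no
substitute for Theorem \ref{separation} at non-cuspidal points.
\end{remark}

\end{document}
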